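\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dep}{depth}
\newcommand{\Search}{\mathit{Search}}
\newcommand{\Dec}{\mathit{Decompose}}
\newcommand{\Add}{\mathit{Add}}

\title{Electric Car Routing in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $\tO(m/\eps)$-time algorithm for routing an electric car from a source to all vertices of a directed graph with $n$ vertices, $m$ arcs and integer energy gains. The graph may contain positive-gain cycles. For every vertex $t$ that can be reached with a battery of capacity $B$, the algorithm finds a route that ends with at least the \emph{exact} optimal charge $\alpha_B(s,t)$. The only relaxation is that the car may borrow, along the way, from a reserve of size $\eps B$. The previous bound, due to Dorfman et al.\ [ESA 2023], is $\tO(mn)$, without a reserve.

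Under the All-Nodes $k$-Cycle hypothesis the reserve is necessary, and the bound $m/\eps$ is optimal up to subpolynomial factors for every $\eps=m^{-\gamma}$ with $0<\gamma\le1$. In particular, $\tO(mn)$ is then optimal for the exact problem on sparse graphs, even for a single pair. Hard capacities are rare, however. In every graph, if $B$ is chosen at random within a factor of two, then exact $s$-$t$ reachability takes $\tO(m)$ expected time, and all the exact values $\alpha_B(s,\cdot)$ take $\tO(m\sqrt n)$ expected time.

When charge can be bought at the vertices, at varying prices, we find routes of cost within $1+\eps$ of the minimum, from the source to all vertices and with the same reserve, in $\tO(m/\eps^2)$ time.
\end{abstract}

\section{Introduction}

Let $G=(V,A,g)$ be a directed graph with $n$ vertices and $m$ arcs, in which every arc $uv$ has an integer \emph{gain} $g(uv)$. An electric car with a battery of \emph{capacity} $B$ drives in $G$. A car that holds $b$ units of charge at $u$ may use the arc $uv$ when $b+g(uv)\ge0$, and it then holds $\min\{B,b+g(uv)\}$ units at $v$. Negative gains model consumption. Positive gains model downhill roads or roads that charge the car.

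We study two single-source problems. In both, the car leaves $s$ with a full battery.
\begin{enumerate}
\item For every $t\in V$, find a route to $t$ that ends with the \emph{maximum final charge} $\alpha_B(s,t)$. This value is $-\infty$ when no route can be driven.
\item Suppose that charge is sold at each vertex $v$ at a price of $r(v)\in[0,\infty]$ per unit. For every $t\in V$, find a \emph{minimum-cost} way of getting to $t$.
\end{enumerate}

Without positive-gain cycles the first problem is no harder than shortest paths. Once a vertex potential is known, a variant of Dijkstra's algorithm solves it. For this case see Artmeier et al.~\cite{AHLS10}, Eisner, Funke and Storandt~\cite{EFS11}, and Dorfman, Kaplan, Tarjan and Zwick~\cite{DKTZ23}. Since the work of Bernstein, Nanongkai and Wulff-Nilsen~\cite{BNW22}, a potential can be found in near-linear time.

With positive-gain cycles no potential exists. The car may have to charge on one cycle in order to reach a second, then charge on the second in order to reach a third, and so on. Other positive-gain cycles are useless, since they contain a stretch that consumes more than $B$. Dorfman et al.~\cite{DKTZ23} solved the single-source problem in $O(mn+n^2\log n)$ time. Dorfman, Kaplan, Tarjan, Thorup and Zwick~\cite{DKTTZ25} solved the all-pairs problem in $\tO(n^{3.5})$ time.\footnote{In this paper $\tO(\cdot)$ hides factors polylogarithmic in $n$, $B$ and $1/\eps$.} The minimum-cost problem goes back to Khuller, Malekian and Mestre~\cite{KMM11}, for graphs without positive gains. Dorfman et al.~\cite{DKTTZ24} solved its general form through all-pairs computations. This leaves the question of whether the near-linear running time of shortest paths extends to electric cars.

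Our main result is that it does, if the car carries a small reserve. For any $0<\eps\le1$ we compute, deterministically and in $\tO(m/\eps)$ time, a route to every $t$ with $\alpha_B(s,t)>-\infty$, such that
\[
\text{the charge stays in }[-\eps B,\,B],\qquad\text{and the final charge is at least }\alpha_B(s,t).
\]
(See Theorem~\ref{thm:main}.) Thus a car with capacity $(1+\eps)B$ can drive the route, and its net use of energy is at most the optimum for capacity $B$. There is no error in the objective. For example, exact shortest paths with negative lengths are a special case, obtained by taking $B$ large and letting the first arc consume $B/2$. The same method solves the minimum-cost problem in $\tO(m/\eps^2)$ time, with the same reserve and with cost at most $1+\eps$ times the optimum (Theorem~\ref{thm:cost}).

We do not improve the worst-case time of the problem without a reserve, and we give evidence that on sparse graphs this cannot be done. A running time of $O((m/\eps)^{1-c})$, for some $c>0$ and any one choice of $\eps=m^{-\gamma}$ with $0<\gamma\le 1$, would refute the All-Nodes $k$-Cycle hypothesis of Abboud, Dalirrooyfard, Li and Vassilevska Williams~\cite{ADLV23}. So would an exact $O(m^{2-c})$-time algorithm for a single pair (Theorem~\ref{thm:lower}). Other fine-grained hypotheses have recently been refuted~\cite{AV26}. We know of no refutation of this one, and our algorithms do not depend on it.

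We do obtain faster exact algorithms for typical capacities. Fix any graph and any integer $B_0\ge1$, and let $B$ be uniform in $\{B_0+1,\ldots,2B_0\}$. Whether a given $t$ is reachable can then be decided in $\tO(m)$ expected time, and all values $\alpha_B(s,\cdot)$ can be computed in $\tO(m\sqrt n)$ expected time (Theorem~\ref{thm:random}).

Rounding the gains does not give these results. Rounding errors add up along a route, and the sign of the gain of a cycle matters however small this gain is. Our algorithm instead decomposes the graph into overlapping clusters, such that a slightly larger battery suffices to drive between any two vertices of a cluster. If a cluster contains \emph{any} positive-gain cycle, even a useless one, then every vertex in it can act as a charging station. All other clusters have potentials.

Several ingredients come from earlier work. Ball growing in directed graphs is central to \cite{BNW22,BCF23}. The deterministic form with overlapping parts that we use follows the path covers of Haeupler, Jiang and Saranurak~\cite{HJS25} and the padded decompositions of Li~\cite{Li25}. Using a structure for paths with few arcs to build one for longer paths is familiar from hopsets~\cite{Cohen00}. Our last step is an instance of scaling~\cite{Gabow85}. For nonnegative lengths, approximate distances under insertions of arcs at the source were maintained in near-linear time by G\'orkiewicz and Karczmarz~\cite{GK25}.

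Section~\ref{sec:review} reviews the ideas. The complete proofs are in the appendix.

\section{Technical Review}\label{sec:review}

It is convenient to record the \emph{deficit} of the battery, that is, the capacity minus the charge. An arc of gain $g$ changes a deficit of $x$ into $\max\{0,x-g\}$, whatever the capacity is. The \emph{depth} of a walk is the largest deficit that occurs on it, starting from deficit $0$. It is the smallest capacity with which the walk can be driven. Depth behaves in some ways like length. It is subadditive, it does not grow when we pass to a subwalk, and it is unchanged by reversal.

\subsection{A polylogarithmic factor is enough}

Write a deficit as $j\theta+y$, where $j$ is an integer and $0\le y<\theta$. We store $j$ in the name of the vertex, and we treat $y$ as the deficit of a small battery of capacity $\theta$. This gives another instance of the same problem, on a graph that is larger by a factor of about $B/\theta$. Nothing has been rounded. If we solve the new instance using capacity $L\theta$ instead of $\theta$, then the error in the original instance is at most $L\theta$, however long the route is. It is therefore enough to separate the vertices that are reachable with capacity $B$ from those that are not reachable with capacity $LB$, where $L=O(\log^2n)$.

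\subsection{Clusters and chargers}

Suppose that every vertex of a set $C$ is connected to and from a center $c$ by walks of depth at most $\rho B$, and that $C$ contains a positive-gain cycle. The cycle may be very deep. Still, by following it long enough we gain more than $2\rho B$, and a minimal stretch with such a gain has depth $O(\rho B)$. This stretch pays for the trip from $c$ to its start and from its end back to $c$. Hence a car with capacity $O(\rho B)$ can recharge at every vertex of $C$. We call these vertices \emph{chargers} and set them aside.

Ball growing produces a sequence of such clusters, of total size $O(m)$ and with $\rho=O(\log^2 n)$, that every simple path of depth at most $B$ visits in order. After the chargers are removed, each cluster has a potential. We call the resulting sequence a \emph{schedule}. Running Dijkstra's algorithm on the clusters, one after the other, then follows all these paths.

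\subsection{Building the schedule}

This plan is circular, since growing a ball is itself a routing problem. We break the circle by doubling. Suppose that a schedule handles the walks with at most $h/2$ vertices. Two copies of it handle the walks with at most $h$ vertices, at twice the size. We use the two copies only to grow balls, and the balls give a new schedule for $h$ vertices that obeys the original size bound. Every search simulates the battery exactly, so no error passes from one round to the next.

\subsection{Using the chargers}

A route may visit $\Omega(n)$ chargers, and we cannot afford a full search from each of them. We grow a ball from each neighbor of a charger until the growth slows down, mark the ball, and delete its interior. A later search loses nothing by avoiding a deleted vertex, since whatever one battery can reach from that vertex, before the next charger, is already marked. Each search is paid for by the vertices that it deletes. The error does not accumulate, because each charger resets the deficit.

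New sources may be added at any time. Adding them in order of the money spent gives the minimum-cost algorithm.

\section{Concluding remarks}

With a reserve of $\eps B$, single-source electric car routing takes $\tO(m/\eps)$ time, also in the presence of positive-gain cycles, and this is conditionally optimal. Stages I and II work for real gains as well, given a subroutine that finds potentials for real weights (see Hair, Li, Li and Zhang~\cite{HLLZ26}). Our removal of the error in the final charge uses integrality.

We leave two problems open. Can the factor $1/\eps^2$ for minimum-cost paths be lowered to $1/\eps$? Is there a near-linear approximation scheme when arcs also have travel times and the fastest route is sought?

\begin{thebibliography}{99}\small
\bibitem{ADLV23} A.~Abboud, M.~Dalirrooyfard, R.~Li and V.~Vassilevska Williams. On diameter approximation in directed graphs. ESA 2023.
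\bibitem{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{AHLS10} A.~Artmeier, J.~Haselmayr, M.~Leucker and M.~Sachenbacher. The shortest path problem revisited: Optimal routing for electric vehicles. KI 2010.
\bibitem{BNW22} A.~Bernstein, D.~Nanongkai and C.~Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. FOCS 2022.
\bibitem{BCF23} K.~Bringmann, A.~Cassis and N.~Fischer. Negative-weight single-source shortest paths in near-linear time: Now faster! FOCS 2023.
\bibitem{Cohen00} E.~Cohen. Polylog-time and near-linear work approximation scheme for undirected shortest paths. \emph{J. ACM} 47(1), 2000.
\bibitem{DKTTZ24} D.~Dorfman, H.~Kaplan, R.~E.~Tarjan, M.~Thorup and U.~Zwick. Minimum-cost paths for electric cars. SOSA 2024.
\bibitem{DKTTZ25} D.~Dorfman, H.~Kaplan, R.~E.~Tarjan, M.~Thorup and U.~Zwick. Faster all-pairs optimal electric car routing. arXiv:2505.00728, 2025.
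\bibitem{DKTZ23} D.~Dorfman, H.~Kaplan, R.~E.~Tarjan and U.~Zwick. Optimal energetic paths for electric cars. ESA 2023.
\bibitem{EFS11} J.~Eisner, S.~Funke and S.~Storandt. Optimal route planning for electric vehicles in large networks. AAAI 2011.
\bibitem{Gabow85} H.~N.~Gabow. Scaling algorithms for network problems. \emph{J. Comput. Syst. Sci.} 31(2), 1985.
\bibitem{GK25} A.~G\'orkiewicz and A.~Karczmarz. On incremental approximate shortest paths in directed graphs. ICALP 2025.
\bibitem{HJS25} B.~Haeupler, Y.~Jiang and T.~Saranurak. Deterministic negative-weight shortest paths in nearly linear time via path covers. arXiv preprint, 2025.
\bibitem{HLLZ26} I.~M.~Hair, G.~Z.~Li, J.~Li and J.~Zhang. Bellman-Ford in almost-linear time. arXiv:2607.19346, 2026.
\bibitem{KMM11} S.~Khuller, A.~Malekian and J.~Mestre. To fill or not to fill: The gas station problem. \emph{ACM Trans. Algorithms} 7(3), 2011.
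\bibitem{Li25} J.~Li. Deterministic padded decompositions and negative-weight shortest paths. arXiv preprint, 2025.
\end{thebibliography}

\appendix

\section{Full Version}

The algorithm has three stages. After the preliminaries in Appendix~\ref{sec:prelim}, Appendices~\ref{sec:one} and~\ref{sec:onecorrect} describe and analyze Stage I, which finds the chargers and the schedule. Stage II, in Appendix~\ref{sec:two}, decides reachability up to a factor of $O(\log^2n)$ in the capacity. Stage III, in Appendix~\ref{sec:three}, applies the first two stages to auxiliary graphs and proves the main theorem. Appendices~\ref{sec:random}, \ref{sec:cost} and~\ref{sec:lower} treat random capacities, minimum-cost paths and the lower bound.

\section{Preliminaries}\label{sec:prelim}

The gains and the capacity $B\ge1$ are integers, and arithmetic operations take unit time. We assume that $m\ge n\ge2$ and that there are no parallel arcs or loops. A loop of gain $g$ can be replaced by two arcs of gains $g$ and $0$. A \emph{walk} may repeat vertices and may have no arcs. Its \emph{subwalks} are its contiguous parts. We write $g(P)$ for the total gain of a walk $P$, $PQ$ for a concatenation, and $W^k$ for $k$ traversals of a closed walk $W$.

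\subsection{Deficit and depth}

\begin{definition}
Let $P$ be a walk whose arcs have gains $g_1,\ldots,g_k$. The \emph{deficits} along $P$, when it is started with deficit $x_0\ge0$, are $x_0$ and $x_i=\max\{0,x_{i-1}-g_i\}$. For $x_0=0$ we let $\df(P)=x_k$ and $\dep(P)=\max_ix_i$. We define
\[
\delta_B(s,t)=\min\{\df(P)\mid P\text{ is a walk from $s$ to $t$ and }\dep(P)\le B\},
\]
where $\min\emptyset=\infty$.
\end{definition}

A car that starts with a full battery can drive $P$ exactly when $\dep(P)\le B$. Hence $\alpha_B(s,t)=B-\delta_B(s,t)$. Deficits are \emph{monotone}: lowering $x_0$ or raising a gain does not increase any $x_i$.

In every instance that we consider, we delete the arcs of gain less than $-B$ and lower the gains above $B$ to $B$, where $B$ is the capacity of that instance. This does not change the deficits on walks of depth at most $B$. By monotonicity, upper bounds on deficits that we prove for the modified gains hold for the original ones.

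\begin{lemma}\label{lem:basic}
Let $P$ and $Q$ be walks, and let $W$ be a closed walk with $g(W)>0$, where $Q$ and $W$ start at the end of $P$.
\begin{enumerate}
\item[(a)] $\dep(P)$ is the maximum of $-g(P')$ over the subwalks $P'$ of $P$. Hence depth does not grow on subwalks, and it is unchanged when the graph and the walk are reversed.
\item[(b)] In $PQ$, the deficits along $Q$ are at most $\df(P)+\dep(Q)$. Hence $\dep(PQ)\le\dep(P)+\dep(Q)$.
\item[(c)] $\dep(W^k)\le2\dep(W)$. If $k\ge\df(P)$, then $\df(PW^k)\le\dep(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Unrolling the recurrence shows that $\df(P)$ is the maximum of $-g(P')$ over the suffixes $P'$ of $P$, including the empty one. This gives (a), and also the identity $\df(PQ)=\max\{\df(Q),\df(P)-g(Q)\}$. Applying the identity to the prefixes of $Q$ gives (b).

A subwalk of $W^k$ either lies in one copy of $W$, or consists of a suffix, some whole copies and a prefix. Whole copies have positive gain. Thus $\dep(W^k)\le2\dep(W)$, and similarly $\df(W^k)\le\dep(W)$. Since $g(W^k)\ge k$, the identity gives (c).
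\end{proof}

The next lemma describes what happens when deficits are measured from a moving baseline.

\begin{lemma}\label{lem:base}
Let $f_0,\ldots,f_k\ge0$ and let $g'_i=g_i-f_{i-1}+f_i$. Let $x_0,\ldots,x_k$ be deficits for the gains $g_i$, and let $x'_0,\ldots,x'_k$ be deficits for the gains $g'_i$.
\begin{enumerate}
\item[(a)] If $x_0\le f_0+x'_0$, then $x_i\le f_i+x'_i$ for all $i$.
\item[(b)] If $x_0\ge f_0+x'_0$, and $x_i\ge f_i$ for all $i$, then $x_i\ge f_i+x'_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $y_i=f_i+x'_i$ satisfy $y_i=\max\{f_i,y_{i-1}-g_i\}$, while $x_i=\max\{0,x_{i-1}-g_i\}$. Both claims follow by induction.
\end{proof}

\subsection{Potentials and concise descriptions}

A \emph{potential} of a graph is a function $p$ on its vertices with $p(v)\ge p(u)+g(uv)$ for every arc $uv$. The following form of negative-weight shortest paths is the only external result that our algorithms use.

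\begin{theorem}[\cite{HJS25,Li25}; with randomization \cite{BNW22,BCF23}]\label{thm:sssp}
Given a graph with $m'$ vertices and arcs and with integer gains in $[-B,B]$, one can find either a potential or a simple positive-gain cycle, deterministically, in $m'\log^{O(1)}(2m'B)$ time.
\end{theorem}

Routes can be very long, so we return them implicitly. A \emph{concise description} is a list of walks, each of which is empty, a single arc, the concatenation of two earlier entries, or a power of an earlier entry. Whenever we say that an algorithm finds a walk, we mean that the walk is an entry in such a list.

\section{Stage I - Finding chargers and a schedule}\label{sec:one}

Let $\deg(v)$ be one plus the number of arcs that enter or leave $v$ in $G$, and let $\mu=\sum_v\deg(v)=n+2m$. We fix
\[
D=1+\lceil\log_{3/2}(4\mu)\rceil,\qquad \eta=\frac1{10D},\qquad \rho=1+\lceil\log_{1+\eta}(4\mu)\rceil,\qquad K=14\rho .
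\]
Thus $D=O(\log n)$ and $\rho,K=O(\log^2n)$.

\begin{definition}[Charger]
A vertex $v$ is a \emph{charger} if there is a closed walk $W_v$ from $v$ to $v$ in $G$ with $g(W_v)>0$ and $\dep(W_v)\le KB$.
\end{definition}

\begin{definition}[Schedule]
A sequence $C_1,\ldots,C_q$ of vertex sets, called \emph{clusters}, \emph{serves} a walk $v_1\ldots v_k$ if there are indices $i_1\le\cdots\le i_k$ with $v_j\in C_{i_j}$ for all $j$. A \emph{schedule} is such a sequence together with a potential $p_i$ of each induced subgraph $G[C_i]$. The \emph{weight} of $v$ in the schedule is $w(v)=\deg(v)\cdot|\{i\mid v\in C_i\}|$. The \emph{size} of the schedule is $\sum_vw(v)$.
\end{definition}

\subsection{Searching with a schedule}

We store with every vertex the list of clusters that contain it.

\begin{lemma}\label{lem:search}
Given a schedule and sets $S\subseteq U\subseteq V$ of vertices of positive weight, a procedure $\Search(U,S)$ returns a set $R$ with $S\subseteq R\subseteq U$, in $O(w(R)\log n)$ time, such that:
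\begin{enumerate}
\item[(a)] For every $v\in R$ it finds a walk of depth at most $B$ from $S$ to $v$.
\item[(b)] $R$ contains every served walk in $G[U]$ that starts in $S$ and has depth at most $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices of $S$ get the label $d(v)=0$. The other vertices are initially unlabeled. To \emph{scan} $u$, we compute $x=\max\{0,d(u)-g(uv)\}$ for every arc $uv$ with $v\in U$. If $x\le B$, and $v$ is unlabeled or $x<d(v)$, we set $d(v)=x$. Each label is the final deficit of a walk of depth at most $B$, obtained by appending one arc to an earlier walk. We return the set $R$ of labeled vertices, so (a) holds.

The search runs in phases $i=1,\ldots,q$. In phase $i$, as long as some labeled vertex of $C_i$ has not been scanned in this phase, we scan such a vertex $u$ whose key $d(u)+p_i(u)$ is smallest. If this gives a label $x$ to a vertex $v\in C_i$, then
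\[
x+p_i(v)\ge d(u)-g(uv)+p_i(v)\ge d(u)+p_i(u).
\]
Thus keys are extracted in nondecreasing order, and a scanned vertex keeps its label until the phase ends. Every vertex of $C_i$ that has a label at the end of phase $i$ was therefore scanned in phase $i$ with that label.

Let $v_1\ldots v_k$ be as in (b), with indices $i_1\le\cdots\le i_k$. We claim that $d(v_j)\le\df(v_1\ldots v_j)$ at the end of phase $i_j$. This is clear for $j=1$. If it holds for $j$, then the scan of $v_j$ in phase $i_j\le i_{j+1}$ establishes it for $j+1$, because $\df(v_1\ldots v_{j+1})\le B$. This proves (b).

When a vertex is first labeled, we insert it into the queues of the current and future phases whose clusters contain it. A heap of the nonempty queues lets us skip all other phases. A vertex is scanned at most once for each cluster that contains it, which gives the time bound.
\end{proof}

Reversing the order of the clusters and negating the potentials gives a schedule of the reversed graph that serves the reversed walks. By Lemma~\ref{lem:basic}(a), we can therefore also search backwards.

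\subsection{Growing balls}\label{sec:balls}

Fix a set $Z\subseteq V$ and an integer $h\ge1$. A walk is \emph{short} if it avoids $Z$, has at most $h$ vertices counted with repetitions, and has depth at most $B$. Subwalks of short walks are short. Suppose that we have a schedule of size at most $4\mu$ that serves all short walks, and let $w$ be its weights. Since a single vertex outside $Z$ is a short walk, $w(v)\ge\deg(v)\ge1$ for all $v\notin Z$.

Given $c\in U\subseteq V\setminus Z$, let $R_0=\{c\}$ and $R_{i+1}=\Search(U,R_i)$. We stop at the first $i$ with $w(R_{i+1})\le(1+\eta)w(R_i)$. The pair $(X,Y)=(R_i,R_{i+1})$ is the \emph{out-ball} of $c$ in $U$. Since $(1+\eta)^i\le w(R_i)\le4\mu$, we have $i+1\le\rho$. Lemmas~\ref{lem:basic}(b) and~\ref{lem:search} give the following properties.
\begin{enumerate}
\item[(B1)] $c\in X\subseteq Y\subseteq U$ and $w(Y)\le(1+\eta)w(X)$.
\item[(B2)] Every short walk in $G[U]$ that starts in $X$ lies in $Y$.
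\item[(B3)] For every $v\in Y$ we find a walk of depth at most $\rho B$ from $c$ to $v$.
\item[(B4)] The ball is computed in $O(\rho\,w(X)\log n)$ time.
\end{enumerate}
The \emph{in-ball} is defined by backward searches. For it, (B2) concerns walks that end in $X$, and (B3) gives walks from $v$ to $c$.

\subsection{The decomposition}

The following procedure returns a sequence of clusters. A dot denotes concatenation of sequences. A ball $(X,Y)$ is \emph{light} if its computation has ended and $w(X)\le w_0/2$.

\begin{tabbing}
\qquad\=\quad\=\qquad\=\qquad\=\kill
\>$\Dec(U)$:\\
\>\>$w_0\gets w(U)$; \ $\mathit{front},\mathit{back}\gets$ empty sequences\\
\>\>\textbf{while} $U\ne\emptyset$:\\
\>\>\>pick $c\in U$\\
\>\>\>compute the out-ball $(X^+,Y^+)$ and the in-ball $(X^-,Y^-)$ of $c$ in $U$,\\
\>\>\>\>alternating single steps, until one is light or both have ended\\
\>\>\>\textbf{if} the out-ball is light: \ $\mathit{back}\gets\Dec(Y^+)\cdot\mathit{back}$; \ $U\gets U\setminus X^+$\\
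\>\>\>\textbf{else if} the in-ball is light: \ $\mathit{front}\gets\mathit{front}\cdot\Dec(Y^-)$; \ $U\gets U\setminus X^-$\\
\>\>\>\textbf{else}:\\
\>\>\>\>\textbf{return} $\mathit{front}\cdot\Dec(U\setminus X^+)\cdot(Y^+\cap Y^-)\cdot\Dec(Y^+\setminus X^-)\cdot\mathit{back}$\\
\>\>\textbf{return} $\mathit{front}\cdot\mathit{back}$
\end{tabbing}

Every cluster arises as a set $Y^+\cap Y^-$. We call the corresponding vertex $c$ its \emph{center}.

\subsection{The rounds}\label{sec:rounds}

Stage I starts with $Z=\emptyset$, $h=1$, and the schedule $\mathcal S$ whose clusters are the single vertices. While $h<n$, it performs the following round.
\begin{enumerate}
\item Double $h$. Call $\Dec(V\setminus Z)$, growing all balls with the schedule $\mathcal S\cdot\mathcal S$ and its weights.
\item Apply Theorem~\ref{thm:sssp} to $G[C]$ for each returned cluster $C$. If a positive-gain cycle is found, add all vertices of $C$ to $Z$.
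\item Remove the vertices of $Z$ from all returned clusters. The nonempty clusters that remain, with their potentials, form the new schedule $\mathcal S$.
\end{enumerate}

\section{Stage I Correctness}\label{sec:onecorrect}

In the next two lemmas we assume the setting of Appendix~\ref{sec:balls}. A simple cycle $\Gamma$ is \emph{short} if it avoids $Z$, has at most $h$ vertices, and satisfies $\dep(\Gamma^2)\le B$. The path along a short cycle from any of its vertices to any other is a short walk.

\begin{lemma}\label{lem:dec}
$\Dec(U)$ runs in $O(w(U)\log^4n)$ time. Its output serves every short walk in $G[U]$, and every short cycle in $G[U]$ lies in a single cluster. The clusters have total weight at most $\frac54w(U)$.
\end{lemma}

\begin{proof}
A recursive call made for a light ball is on a set of weight at most $(1+\eta)w_0/2\le\frac23w_0$. If neither ball is light, then $U\setminus X^+$ and $Y^+\setminus X^-$ have weight less than $w_0/2$. So there are at most $D$ levels of calls on nonempty sets.

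\emph{Walks.} Consider an iteration of the loop, with its current set $U$. The clusters produced by this iteration and the later ones form a contiguous part of the output. We show, by induction on the recursion and backwards on the iterations, that this part serves every short walk $P$ in $G[U]$.

If the out-ball is light, cut $P$ just before its first vertex in $X^+$. The first piece lies in $U\setminus X^+$ and is served by the clusters of the later iterations. By (B2) the second piece lies in $Y^+$, so it is served by $\Dec(Y^+)$, which comes after them. Either piece may be absent. The case of a light in-ball is symmetric.

If neither ball is light, cut $P$ in the same way into a piece in $U\setminus X^+$ and a piece in $Y^+$. Cut the second piece again, just after its last vertex in $X^-$. By (B2) for the in-ball, the three pieces lie in $U\setminus X^+$, in $Y^+\cap Y^-$ and in $Y^+\setminus X^-$. This is the order of the output.

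\emph{Cycles.} By (B2), a short cycle in $G[U]$ either avoids $X^+$ or lies in $Y^+$. Similarly, it either avoids $X^-$ or lies in $Y^-$. So in each of the three cases it lies entirely in one of the sets named above, and the same induction applies.

\emph{Weight.} A light ball removes $X$ from $U$ and creates a call of weight at most $(1+\eta)w(X)$. If neither ball is light, the three sets have total weight at most
\[
w(U)+w(Y^+\setminus X^+)+w(Y^-\setminus X^-)\le(1+2\eta)w(U).
\]
Thus the immediate subcalls of a call, together with its own cluster, weigh at most $(1+2\eta)w_0$. Over all levels the weight grows by a factor of at most $(1+2\eta)^D\le e^{1/5}<\frac54$.

\emph{Time.} Since the two computations alternate, an iteration that finds a light ball $(X,Y)$ takes $O(\rho\,w(X)\log n)$ time, excluding recursion. Within one call these sets $X$ are disjoint. At most one other iteration occurs, and it takes $O(\rho\,w_0\log n)$ time. Summing over the $D$ levels gives $O(D\rho\,w(U)\log n)$.
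\end{proof}

\begin{lemma}\label{lem:charger}
Let $C$ be a cluster returned by $\Dec$, and let $\Gamma$ be a simple positive-gain cycle in $G[C]$. Then every $v\in C$ is a charger, and the walks $W_v$ can be found in $O(|C|)$ additional time.
\end{lemma}

\begin{proof}
We first find a walk $Q$ in $G[C]$ with $g(Q)>2\rho B$ and $\dep(Q)\le4\rho B$.

\textbf{Case 1: $\dep(\Gamma)\le2\rho B$.} By Lemma~\ref{lem:basic}(c) we may take $Q=\Gamma^{2\rho B+1}$.

\textbf{Case 2: $\dep(\Gamma)>2\rho B$.} Some subwalk of $\Gamma$ has gain less than $-2\rho B$, so the rest of the cycle is a path of gain more than $2\rho B$. Consider the gains of the prefixes of this path. Let $y$ be the first vertex at which the prefix gain exceeds the smallest earlier prefix gain by more than $2\rho B$, and let $x$ be a vertex that attains this earlier minimum. Let $Q$ be the subpath from $x$ to $y$. Then $g(Q)>2\rho B$, and all proper prefixes of $Q$ have gains in $[0,2\rho B]$. Hence $\dep(Q)\le2\rho B$.

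Let $c$ be the center of $C$. By (B3), every vertex of $C$ is connected to and from $c$ by walks of depth at most $\rho B$, and these walks have gain at least $-\rho B$. Go from $c$ to the start of $Q$, follow $Q$, and return to $c$. This closed walk $W$ has positive gain and depth at most $6\rho B$.

For $v\in C$, let $W_v$ go from $v$ to $c$, follow $W^{2\rho B+1}$, and return to $v$. Its gain is positive. By Lemma~\ref{lem:basic} its depth is at most $\rho B+12\rho B+\rho B=KB$.
\end{proof}

\begin{theorem}\label{thm:one}
Stage I runs in $\tO(m)$ time. It returns a set $Z$ of chargers and a schedule of size at most $2\mu$ that serves every simple path of depth at most $B$ in $G-Z$. Moreover, if $G-Z$ contains a walk of depth at most $B$ from $u$ to $v$, then it contains a simple such path.
\end{theorem}

\begin{proof}
We claim that between rounds $\mathcal S$ has size at most $2\mu$ and serves all short walks, for the current $Z$ and $h$. This is true initially. After $h$ is doubled, each half of a short walk is served by $\mathcal S$. So $\mathcal S\cdot\mathcal S$ serves all short walks and has size at most $4\mu$, as required in Appendix~\ref{sec:balls}. By Lemma~\ref{lem:dec} the returned clusters serve all short walks. Removing the new vertices of $Z$ does not affect the walks that avoid them, and the potentials stay valid.

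Let $w$ be the weights of $\mathcal S\cdot\mathcal S$, and let $k(v)$ be the number of returned clusters that contain $v$. Every $v$ in the decomposed set has $k(v)\ge1$ and $w(v)\ge\deg(v)$. Summing over this set, Lemma~\ref{lem:dec} bounds the size of the new schedule by
\[
\sum_vk(v)\deg(v)\le\mu+\sum_v(k(v)-1)w(v)\le\mu+\tfrac14\cdot4\mu=2\mu .
\]
This proves the claim. It also shows that the graphs given to Theorem~\ref{thm:sssp} in one round have total size $O(m)$. There are $\lceil\log_2n\rceil$ rounds, so the time is $\tO(m)$. By Lemma~\ref{lem:charger}, all vertices of $Z$ are chargers. At the end $h\ge n$, so all simple paths of depth at most $B$ in $G-Z$ are short, and hence served.

In the last round every short cycle lies in a cluster. If its gain is positive, then this cluster is added to $Z$. So no short positive-gain cycle remains.

Let $P$ be a walk of depth at most $B$ from $u$ to $v$ in $G-Z$ with the fewest arcs. If $P$ is not simple, write $P=P_1\Gamma P_2$, where $\Gamma$ is a simple cycle. If $\df(P_1\Gamma)\ge\df(P_1)$, then $\dep(P_1P_2)\le B$ by monotonicity, contrary to the choice of $P$. Otherwise $g(\Gamma)>0$, and $\dep(P_1\Gamma^2)\le B$ by monotonicity. Then $\Gamma$ is a short positive-gain cycle, a contradiction.
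\end{proof}

\section{Stage II - Approximate reachability}\label{sec:two}

Let $L=3K+\rho+2=O(\log^2n)$.

\begin{theorem}\label{thm:two}
There is a deterministic data structure that maintains a growing set of \emph{marked} vertices under operations $\Add(s)$, such that:
\begin{enumerate}
\item[(a)] After $\Add(s)$, every vertex reachable from $s$ by a walk of depth at most $B$ is marked.
\item[(b)] $\Add(s)$ reports the newly marked vertices, and finds for each of them a walk from $s$ of depth at most $LB$.
\end{enumerate}
The total time is $\tO(m)$, plus $O(1)$ per operation.
\end{theorem}

\begin{proof}
Run Stage I and set $U=V\setminus Z$. Balls are grown with the final schedule. The operation $\Add(s)$ marks $s$ and \emph{processes} it, unless $s$ was processed before. It then processes marked vertices of $Z$ that have not yet been processed, until none is left. To process $z$, we do the following for each arc $zc$:
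\begin{quote}
Mark $c$. If $c\in U$, compute the out-ball $(X,Y)$ of $c$ in $U$, mark the heads of all arcs of $G$ whose tails are in $Y$, and set $U\gets U\setminus X$.
\end{quote}
Each vertex is processed at most once, and the sets $X$ are disjoint. So (B1) and (B4) give the time bound.

To prove (a), cut a walk from $s$ of depth at most $B$ at its visits to $Z$. As marked vertices of $Z$ get processed, it suffices to prove the following. If $z$ has been processed, and $zv_1\ldots v_kt$ has depth at most $B$ with $v_1,\ldots,v_k\notin Z$, then $t$ is marked.

This is clear for $k=0$. For $k\ge1$, Theorem~\ref{thm:one} gives a simple path $P$ of depth at most $B$ from $v_1$ to $v_k$ in $G-Z$. After $z$ is processed, $v_1\notin U$. Consider the first ball $(X,Y)$, over all operations, for which $X$ meets $P$. When it was computed, all of $P$ was in $U$. A suffix of $P$ is then a short walk in $G[U]$ that starts in $X$. By (B2), $v_k\in Y$, so $t$ was marked.

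To prove (b), we show by induction that for every $z$ processed during $\Add(s)$ we find a walk $P_z$ from $s$ to $z$ with $\df(P_z)\le KB$ and $\dep(P_z)\le LB$. For $z=s$ take the empty walk. Let $v$ be a vertex that is marked while $z$ is processed. Single arcs have depth at most $B$, so (B3) gives a walk $Q$ from $z$ to $v$ of depth at most $(\rho+2)B$. By Lemma~\ref{lem:basic}(b),
\[
\df(P_zQ)\le(K+\rho+2)B\qquad\text{and}\qquad\dep(P_zQ)\le LB .
\]
This is the walk required in (b). If $v\in Z$, let $P_v=P_zQW_v^{LB}$. By Lemma~\ref{lem:basic}, the deficits along its last part are at most $(K+\rho+2)B+2KB=LB$, and $\df(P_v)\le KB$.
\end{proof}

\section{Stage III - Computing the final charges}\label{sec:three}

\subsection{The level graph}

\begin{definition}[Level graph]
For a rational $\theta>0$ and an integer $N\ge1$, the graph $G_{\theta,N}$ has the vertices $(v,j)$, for $v\in V$ and $0\le j\le N$. For every arc $uv$ of $G$ and every $0\le i\le N$, let $a=\lfloor\max\{0,i\theta-g(uv)\}/\theta\rfloor$. For each $j\in\{a,a+1\}$ with $j\le N$, there is an arc from $(u,i)$ to $(v,j)$ of gain $g(uv)+(j-i)\theta$.
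\end{definition}

The level graph has $O(mN)$ vertices and arcs, and its walks project to walks of $G$. We apply Theorem~\ref{thm:two} to it with capacity $\theta$, after multiplying all numbers by the denominator of $\theta$. From now on, $L=O(\log^2(mN))$ denotes the factor of Theorem~\ref{thm:two} for this graph.

\begin{lemma}\label{lem:level}
\begin{enumerate}
\item[(a)] Let $v_0\ldots v_k$ be a walk in $G$ whose deficits $x_0,\ldots,x_k$, for some initial deficit $x_0$, are at most $N\theta$. Then the vertices $(v_i,\lfloor x_i/\theta\rfloor)$ form a walk of depth at most $\theta$ in $G_{\theta,N}$.
\item[(b)] Consider a walk of depth at most $L\theta$ from $(u,i)$ to $(v,j)$ in $G_{\theta,N}$. If its projection is started with deficit at most $i\theta$, then all its deficits are at most $(N+L)\theta$, and the last one is at most $(j+L)\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
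(a) Let $f_i=\theta\lfloor x_i/\theta\rfloor$. Since $0\le x_{i-1}-f_{i-1}<\theta$, we have $0\le x_i-\max\{0,f_{i-1}-g(v_{i-1}v_i)\}<\theta$. So the required arcs exist. By Lemma~\ref{lem:base}(b) with $x'_0=0$, the deficits in $G_{\theta,N}$ satisfy $x'_i\le x_i-f_i<\theta$.

(b) Apply Lemma~\ref{lem:base}(a) with $x'_0=0$, where the baseline at a vertex of level $\ell$ is $\ell\theta$.
\end{proof}

\begin{lemma}\label{lem:additive}
For any $\lambda>0$ we can compute, in $\tO(m(1+B/\lambda))$ time, values $d(t)\le\delta_B(s,t)+\lambda$ for all $t\in V$. Whenever $d(t)$ is finite, $d(t)\le B+\lambda$, and we find a walk $P$ from $s$ to $t$ with $\df(P)\le d(t)$ and $\dep(P)\le B+\lambda$.
\end{lemma}

\begin{proof}
We may assume that $\lambda\le B$. Choose $N=\Theta(\frac B\lambda\log^2\frac{mB}\lambda)$ so large that $\theta=B/N$ satisfies $L\theta\le\lambda$. Call $\Add((s,0))$ on $G_{\theta,N}$. Let $d(t)=(j+L)\theta$, where $j$ is the smallest level for which $(t,j)$ is marked, and let $d(t)=\infty$ if there is none. If $\delta_B(s,t)$ is finite, then $j\theta\le\delta_B(s,t)$ by Lemma~\ref{lem:level}(a) and Theorem~\ref{thm:two}(a). The walks are given by Theorem~\ref{thm:two}(b) and Lemma~\ref{lem:level}(b).
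\end{proof}

\subsection{Removing the error in the final charge}

Let $R\subseteq V$, and let $d_0:R\to\{0,\ldots,\Delta_0\}$ for an integer $\Delta_0\ge1$. A \emph{run} is a walk in $G[R]$, from any vertex $u$, that is started with deficit $d_0(u)$. No upper bound is imposed on its deficits. Let $d^*(v)$ be the smallest final deficit of a run that ends at $v$.

\begin{lemma}\label{lem:scale}
For any $0<\lambda\le\Delta_0$ we can compute $d^*$ in $\tO(m\Delta_0/\lambda)$ time. For each $v\in R$ we also find a run that attains $d^*(v)$ and whose deficits are at most $\Delta_0+\lambda$.
\end{lemma}

\begin{proof}
We maintain an integer $\Delta\le\Delta_0$ and integer labels $d$ with
\[
d(v)\le\min\{d_0(v),\,d^*(v)+\Delta\}\qquad\text{for all }v\in R.
\]
For each $v$ we also keep a run to $v$ whose final deficit is at most $d(v)$ and whose deficits are at most $\Delta_0+\lambda$. Initially $d=d_0$, $\Delta=\Delta_0$, and the runs are empty. When $\Delta=0$ we have $d=d^*$, and we stop.

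Suppose that $\Delta\ge1$. Let $f(v)=\max\{0,d(v)-\Delta\}$, so that $f\le d^*$. Form a graph $G'$ from $G[R]$ by changing the gain of each arc $uv$ to $g(uv)-f(u)+f(v)$, and adding a source $s'$ with an arc $s'v$ of gain $f(v)-d(v)\in[-\Delta,0]$ for each $v\in R$. Apply Lemma~\ref{lem:additive} to $G'$ and $s'$, with capacity $\Delta$ and error $\lambda'=\min\{\lambda,\Delta/2\}$. Let $d'$ be the result. Replace $d(v)$ by $\lfloor f(v)+d'(v)\rfloor$ wherever this is smaller, and replace $\Delta$ by $\lfloor\lambda'\rfloor$. In the analysis, $d$ and $\Delta$ denote the old values.

We first give the new runs. Let $s'u\ldots v$ be the walk found for $d'(v)$. Append $u\ldots v$ to the run stored for $u$. That run ends with deficit at most $d(u)$, which is $f(u)$ plus the deficit after the arc $s'u$. By Lemma~\ref{lem:base}(a), the final deficit is at most $f(v)+d'(v)$, and it is an integer. By the same lemma, the deficit at each vertex $y$ of the appended part is at most
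\[
f(y)+\Delta+\lambda'=\max\{\Delta,d(y)\}+\lambda'\le\Delta_0+\lambda .
\]

Next we show that the new label of $v$ is at most $d^*(v)+\lfloor\lambda'\rfloor$. We may assume that $d^*(v)<d(v)$. Let $v_0\ldots v_k$ be a run that attains $d^*(v)$, with deficits $x_0,\ldots,x_k$. Then $x_j\ge d^*(v_j)\ge f(v_j)$ for all $j$. Let $i$ be the last index with $x_i\ge d(v_i)$. It exists because $x_0=d_0(v_0)\ge d(v_0)$.

Consider the walk $s'v_i\ldots v_k$ in $G'$. Its deficit at $v_i$ is $d(v_i)-f(v_i)\le\Delta$. By Lemma~\ref{lem:base}(b), its deficit at $v_j$, for $j>i$, is at most $x_j-f(v_j)<d(v_j)-f(v_j)\le\Delta$. So it has depth at most $\Delta$ and final deficit at most $d^*(v)-f(v)$. Hence $f(v)+d'(v)\le d^*(v)+\lambda'$, as required.

The first step takes $\tO(m\Delta_0/\lambda)$ time. After it $\Delta\le\lambda$, so each later step has $\lambda'=\Delta/2$ and takes $\tO(m)$ time. There are $O(1+\log\Delta_0)$ steps.
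\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $G=(V,A,g)$ be a directed graph with integer gains, possibly with positive-gain cycles. Let $s\in V$, let $B\ge1$ be an integer, and let $0<\eps\le1$. There is a deterministic $\tO(m/\eps)$-time algorithm that computes values $d(t)$ with
\[
\delta_{(1+\eps)B}(s,t)\;\le\;d(t)\;\le\;\delta_B(s,t)=B-\alpha_B(s,t)\qquad\text{for all }t\in V.
\]
It also returns a concise description that contains, for each $t$ with $d(t)<\infty$, a walk $P_t$ from $s$ to $t$ with $\df(P_t)\le d(t)$ and $\dep(P_t)\le(1+\eps)B$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:additive} with $\lambda=\eps B/2$. Let $R$ be the set of vertices with finite values, and let $d_0$ be these values rounded down. Reset $d_0(s)$ to $0$, with the empty walk. Apply Lemma~\ref{lem:scale} with $\Delta_0=\lfloor B+\lambda\rfloor$. Return $d=d^*$ on $R$, and $d=\infty$ elsewhere.

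A walk from $s$ of depth at most $B$ stays in $R$, so it is a run. Hence $d(t)\le\delta_B(s,t)$. For $t\in R$, let $u$ be the first vertex of the run found for $t$, and let $P_t$ be the walk found for $u$ followed by this run. The first part has depth at most $B+\lambda$ and ends with deficit at most $d_0(u)$. By monotonicity, $\df(P_t)\le d(t)$ and $\dep(P_t)\le B+2\lambda$. This also gives the lower bound on $d(t)$.
\end{proof}

\section{Exact answers for a random capacity}\label{sec:random}

\begin{theorem}\label{thm:random}
Fix $G$, $s$, $t$ and an integer $B_0\ge1$, and let $B$ be uniform in $\{B_0+1,\ldots,2B_0\}$. There are deterministic algorithms, correct for every $B$, that
\begin{enumerate}
\item[(a)] decide whether $\alpha_B(s,t)>-\infty$ in $\tO(m)$ expected time;
\item[(b)] compute $\alpha_B(s,v)$ for all $v\in V$ in $\tO(m\sqrt n)$ expected time.
\end{enumerate}
\end{theorem}

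\begin{proof}
Let $B^*(v)$ be the smallest depth of a walk from $s$ to $v$ in the input graph. It does not depend on $B$.

(a) For $\lambda=B/2,B/4,\ldots$ do the following. Apply Lemma~\ref{lem:additive} with capacity $B$. If $d(t)=\infty$, answer no. Otherwise, if $\lambda<1$, answer yes, which is correct since depths are integers. Otherwise apply the lemma with capacity $B-\lceil\lambda\rceil$, and answer yes if $d(t)<\infty$. An answer is given at the latest when $\lambda<\max\{1,|B-B^*(t)|\}$. So the time is $\tO(m+mB/\max\{1,|B-B^*(t)|\})$. Averaging over $B$ gives a harmonic sum, and the expectation is $\tO(m)$.

(b) If $B_0\le\sqrt n$, use Theorem~\ref{thm:main} with $\eps=1/(2B)$, which is exact. Otherwise let $\lambda=\lceil B_0/\sqrt n\rceil$, and apply Lemma~\ref{lem:additive} with capacity $B-\lambda$. All vertices in the set $R$ of those with finite values are reachable with capacity $B$. A reachable vertex $v\notin R$ satisfies $B-\lambda<B^*(v)\le B$. So the expected number of such vertices is at most $n\lambda/B_0\le2\sqrt n$.

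Now repeat the following step. Let $d_0(s)=0$, and let $d_0=B$ on the rest of $R$. Compute $d^*$ in $\tO(m)$ time, by Lemma~\ref{lem:scale} with both parameters equal to $B$. If some arc $uv$ with $u\in R$ and $v\notin R$ has $d^*(u)-g(uv)\le B$, add $v$ to $R$. Otherwise stop.

Suppose that all vertices of $R$ are reachable. Then every arc $uv$ of $G[R]$ satisfies
\[
\delta_B(s,v)\le\max\{0,\delta_B(s,u)-g(uv)\}.
\]
Indeed, if the right side is at most $B$ we can extend an optimal walk to $u$, and otherwise we use $\delta_B(s,v)\le B$. Induction along a run now gives $\delta_B(s,\cdot)\le d^*$ on $R$. So every added vertex is reachable, and the expected number of steps is at most $2\sqrt n+1$. When we stop, no walk from $s$ of depth at most $B$ can leave $R$, so each such walk is a run. Hence $\delta_B(s,\cdot)$ equals $d^*$ on $R$ and is infinite elsewhere.
\end{proof}

\section{Minimum-cost paths}\label{sec:cost}

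We view a purchase of $x\ge0$ units of charge at a vertex $v$ with $r(v)<\infty$ as a loop at $v$ of gain $x$ and cost $r(v)x$. A \emph{plan} is a walk that may use such loops. Its cost is their total cost. A car that starts with a full battery of capacity $B$ can follow a plan exactly when the plan has depth at most $B$.

\begin{lemma}\label{lem:quanta}
Let $\Pi$ be a plan of depth at most $B$, and let $\sigma>0$. There is a plan along the same arcs that costs no more than $\Pi$, has depth at most $B+2\sigma$, and buys exactly $\sigma$ units in every purchase.
\end{lemma}

\begin{proof}
Lay the amounts bought by $\Pi$ in order along a line, and cut the line into blocks of length $\sigma$. For each complete block, buy $\sigma$ units at the cheapest of the stops that contribute to the block. Omit the last block if it is incomplete. The cost does not increase.

On any arc of the walk, the total amounts bought so far by the two plans differ by at most $\sigma$. So the gain of a subwalk that begins and ends with arcs of $G$ changes by at most $2\sigma$. Purchases have nonnegative gain, so these subwalks determine the depth, by Lemma~\ref{lem:basic}(a).
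\end{proof}

\begin{theorem}\label{thm:cost}
For $0<\eps\le1$ there is a deterministic $\tO(m/\eps^2)$-time algorithm with the following guarantee. For every $t\in V$ that has a plan from $s$ of depth at most $B$, it finds a plan from $s$ to $t$ of depth at most $(1+\eps)B$, whose cost is at most $1+\eps$ times the cost of any such plan.
\end{theorem}

\begin{proof}
We may assume that $1/\eps$ is an integer. Let $\sigma=\eps B/4$, $\theta=\sigma/q$ and $N=(4/\eps+2)q$, where the integer $q=\Theta(\eps^{-1}\log^2(m/\eps))$ is so large that $L\le\eps q$. Then $N\theta=B+2\sigma$ and $N=\tO(1/\eps^2)$. Build the data structure of Theorem~\ref{thm:two} for $G_{\theta,N}$.

We keep a heap of \emph{events} $(\kappa,z)$, where $\kappa$ is a cost and $z$ is a vertex of $G_{\theta,N}$. The first event is $(0,(s,0))$. We repeatedly extract an event $(\kappa,z)$ of smallest cost and call $\Add(z)$. Each newly marked vertex $(v,j)$ is assigned the cost $\kappa$. If $r(v)<\infty$, it creates the event
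\[
\bigl(\kappa+r(v)(q+L)\theta,\ (v,\max\{0,j-q\})\bigr).
\]
The answer for $t$ is the smallest cost assigned to a vertex $(t,j)$. There are $O(nN)$ events, so the time is $\tO(m/\eps^2)$.

\emph{The costs are attained.} We claim that every event $(\kappa,(u,i))$ comes with a plan to $u$ of cost $\kappa$, final deficit at most $i\theta$, and depth at most $(N+L)\theta$. This holds for the first event. By Lemma~\ref{lem:level}(b), a vertex $(v,j)$ marked by such an event gets a plan of cost $\kappa$, with the same bound on the depth, and with final deficit at most $(j+L)\theta$. Buying $(q+L)\theta$ units lowers this deficit to at most $\max\{0,j-q\}\theta$, which proves the claim for the new event. Finally, $(N+L)\theta\le B+3\sigma\le(1+\eps)B$.

\emph{The costs are small.} Take a plan to $t$ of depth at most $B$, and let $\Pi$ be the plan obtained from it by Lemma~\ref{lem:quanta}. Its deficits are at most $N\theta$. When $\Pi$ is at $v$ with deficit $x$, call $(v,\lfloor x/\theta\rfloor)$ its \emph{state}. We claim that for the state $z$ at the start, or just after a purchase, an event $(\kappa,z)$ is created in which $\kappa$ is at most $1+\eps$ times the amount paid so far by $\Pi$.

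This holds at the start. Suppose that it holds for $z$. By Lemma~\ref{lem:level}(a), once $(\kappa,z)$ has been handled, all states of $\Pi$ up to its next purchase, or up to its end, are marked. Their costs are at most $\kappa$, since events are extracted in nondecreasing order of cost. A purchase of $\sigma=q\theta$ units takes the state $(v,j)$ to $(v,\max\{0,j-q\})$. The event created by $(v,j)$ is for this state, and its cost is at most $\kappa+r(v)(q+L)\theta\le\kappa+(1+\eps)r(v)\sigma$. This proves the claim. In particular, the last state of $\Pi$ is assigned at most $1+\eps$ times the cost of $\Pi$.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

An instance of \emph{All-Nodes $k$-Cycle} is a directed graph with $m$ arcs and no isolated vertices, whose vertices are partitioned into $V_1,\ldots,V_k$, and whose arcs go from $V_i$ to $V_{i+1}$, with indices modulo $k$. The question is whether every vertex of $V_1$ lies on a $k$-cycle. The \emph{All-Nodes $k$-Cycle hypothesis}~\cite{ADLV23} states that there is no $c>0$ for which this can be decided in $O(m^{2-c})$ time for all $k\ge3$.

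\begin{theorem}\label{thm:lower}
Fix $0<\gamma\le1$ and $c>0$, and let $\eps=m^{-\gamma}$. Unless the All-Nodes $k$-Cycle hypothesis fails, no $O((m/\eps)^{1-c})$-time algorithm can distinguish, in $m$-arc graphs, between $\delta_B(s,t)<\infty$ and $\delta_{(1+\eps)B}(s,t)=\infty$. This holds even when $B\le m$ and every positive gain equals $B$. In particular, exact single-pair reachability cannot be decided in $O(m^{2-c})$ time.
\end{theorem}

\begin{proof}
Take an instance of All-Nodes $k$-Cycle with $m\ge2$ arcs. Split each $v\in V_1$ into a vertex $a(v)$, which keeps the outgoing arcs, and a vertex $b(v)$, which keeps the incoming arcs. Then $v$ lies on a $k$-cycle exactly when there is a path from $a(v)$ to $b(v)$. Give all these arcs gain $0$.

Partition $V_1$ into $O(m^{1-\gamma})$ groups of size less than $m^\gamma$. For a group $v_1,\ldots,v_q$, let $B=q$. Add vertices $z_1,\ldots,z_{q+1}$ and $y_1,\ldots,y_q$, and for $1\le i\le q$ add the arcs
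\[
z_i\to a(v_i)\ \text{ of gain }-(q-i),\qquad b(v_i)\to y_i\ \text{ of gain }-i,\qquad y_i\to z_{i+1}\ \text{ of gain }q .
\]
Let $s=z_1$ and $t=z_{q+1}$.

A car with capacity $q$ is full whenever it visits some $z_i$. If the next $y$-vertex that it visits is $y_j$, then its deficit there is $q-i+j$, so $j\le i$. Thus it can leave the set $\{z_1,\ldots,z_i\}$ for a $z$-vertex of larger index only along a zero-gain path from $a(v_i)$ to $b(v_i)$. Conversely, if all these paths exist, the car can visit $z_1,\ldots,z_{q+1}$ in order. So $\delta_B(s,t)<\infty$ exactly when all of $v_1,\ldots,v_q$ lie on $k$-cycles.

The new graph has $m'$ arcs, where $m\le m'\le4m$. For $\eps=(m')^{-\gamma}$ we have $\eps B<1$. Depths are integers, so the capacities $B$ and $(1+\eps)B$ allow the same walks. An algorithm as in the statement would therefore solve all groups in total time
\[
O\bigl(m^{1-\gamma}\,(m+m^{(1+\gamma)(1-c)})\bigr)=O(m^{2-\gamma}+m^{2-c}),
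\]
for every $k$. The last claim is the case $\gamma=1$.
\end{proof}

Subdividing the zero-gain arcs makes $n=\Theta(m)$. So, under the hypothesis, the $\tO(mn)$ bound of~\cite{DKTZ23} for the exact problem is optimal on sparse graphs, up to subpolynomial factors.

\end{document}
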